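\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{subprop}{Proposition}[subsection]
\newtheorem{sublemma}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\mI}{\mathrm{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ha}{\widehat{a}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks
\begin{document}
\title{A Short Proof of the Connection Formulae at Infinity for the
Degenerate Third Painlev\'e Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A short proof is given of the theorem of Kitaev and Vartanian which expresses,
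through monodromy data, the asymptotics as $\tau\to\pm\infty$ of the general
regular solution of the degenerate third Painlev\'e equation and of its
Hamiltonian. The connection matrix is calculated only as a limit, and only for
small real amplitudes; the identity theorem gives the general case. The
original restriction $|\Re(\widetilde\nu+1)|<1/6$ is relaxed to
$|\Re(\widetilde\nu+1)|<1/2$.

\medskip\noindent
{\bf 2020 Mathematics Subject Classification.} 33E17, 34M40, 34M55, 34M56

\medskip\noindent
{\bf Key Words.} Painlev\'e equations, isomonodromy deformations, normal forms,
Landau--Zener problem
\end{abstract}

\section{Introduction}
This note concerns the behaviour at infinity of solutions of the degenerate
third Painlev\'e equation,
\begin{equation}\label{dp3}
u''=\frac{(u')^2}{u}-\frac{u'}{\tau}+\frac1\tau(-8\varepsilon u^2+2ab)
+\frac{b^2}{u},\qquad
\varepsilon=\pm1,\quad b\in\mathbb R\setminus\{0\},\quad a\in\mathbb C,
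\end{equation}
and of its Hamiltonian function,
\begin{equation}\label{ham}
\mathcal H=\frac{\ha b}{u}+\frac{\ha^2}{2\tau}
+\frac{\tau}{4u^2}\big((u')^2+b^2\big)+4\varepsilon u,\qquad
\ha:=a-\frac\mi2 .
\end{equation}

The case $a=0$ was treated by Kitaev \cite{K87}. For arbitrary $a$, Kitaev and
Vartanian \cite[Theorem~3.1]{KV1} expressed the asymptotics of the general
regular solution as $\tau\to\pm\infty$ through the monodromy data of the linear
system below. They match WKB solutions with parabolic cylinder functions, under
growth conditions on the coefficients, and then invoke the justification scheme
of \cite{K89}. The sequel \cite{KV2} refines this analysis and covers a larger
set of data. For real solutions with $a=0$, Guest, Its, Kosmakov, Miyahara, and
Odoi \cite{GIKMO} gave another derivation, by nonlinear steepest descent for a
$3\times3$ Riemann--Hilbert problem.

We write the linear system of \cite[Proposition~2.1]{KV1} in terms of $u$. As
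usual, $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.

\begin{proposition}\label{lax}
Let $u$ solve Equation~\eqref{dp3}, put $f:=\tau(u'-\mi b)/(2u)$, and let
$B\not\equiv0$ solve $\tau B'=2(f-\mi\ha)B$. Then the system
\begin{equation}\label{UV}
\partial_\mu\Psi=\mathscr U\Psi,\qquad\partial_\tau\Psi=\mathscr V\Psi
\end{equation}
is compatible, where
\begin{gather*}
\mathscr U=-\Big(2\mi\tau\mu+\frac f\mu\Big)\sigma_3+U_0+\frac{U_2}{\mu^2},
\qquad
2\tau\mathscr V=\mu\mathscr U+\Big(2\mi a+\frac12\Big)\sigma_3-\frac{2U_2}{\mu},\\
U_0=\begin{pmatrix}0&-4\mi\varepsilon u/B\\
\varepsilon\tau B(f-\mi\ha)/u&0\end{pmatrix},\qquad
U_2=\begin{pmatrix}0&\mi\varepsilon b/B\\ \mi\tau B&0\end{pmatrix}.
\end{gather*}
\end{proposition}

\begin{proof}
Equation~\eqref{dp3} is equivalent to $f'=-4\varepsilon u+\mi b(f-\mi\ha)/u$.
In $\partial_\tau\mathscr U-\partial_\mu\mathscr V+[\mathscr U,\mathscr V]$ the
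coefficient of $\mu^{-1}$ vanishes by this equation, that of $\mu^{-2}$ by the
equation for $B$, and that of $\mu^0$ by both equations and the definition of
$f$. The other powers cancel identically.
\end{proof}

Our purpose is to give a simpler proof of \cite[Theorem~3.1]{KV1}. We first
construct, from Equation~\eqref{dp3} alone, a family of oscillating solutions
which is holomorphic in $a$ and in two amplitudes $\alpha,\beta$. This step
supplies all the error terms of the theorem. The monodromy data of the family
are holomorphic in the parameters and constant in $\tau$. It is therefore enough
to find them for \emph{small real} $\ha,\alpha,\beta$, as a limit along
\emph{one sequence} of values of $\tau$. That limit is a scattering problem on
a line and is evaluated by dominated convergence. The proof needs no Stokes
graph, no matching domains, no rate of convergence for the connection matrix,
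and no justification scheme. Beyond standard analysis, it uses only the
classical theory of irregular singular points and the formulae for the
parabolic cylinder function, both recalled below.

The tools are not new. Calculating monodromy data from known asymptotics is the
method of \cite{IN}. Two-parameter families of Painlev\'e functions were
constructed from normal forms by Yoshida \cite{Y} and Takano \cite{T}. The work
closest in spirit is that of Bassom, Clarkson, Law, and McLeod \cite{BCLM}, who
avoided matching for the second Painlev\'e equation by a global change of the
spectral variable. Lemma~\ref{scat} combines a transformation of Harris--Lutz
type \cite{HL} with Zener's calculation \cite{Z}. The saving comes from
combining these tools with the reduction to small real parameters.

Section~\ref{s2} defines the monodromy data and shows that they determine the
solution. The theorem is stated in Section~\ref{s3} and proved for
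$\tau,\varepsilon b>0$ in Section~\ref{s4}. Section~\ref{s5} deals with the
other signs. The asymptotics as $\tau\to0$, a separate part of \cite{KV1}, are
not considered.

\section{The Monodromy Data}\label{s2}
Fix $\arg\tau$ and $\arg(\varepsilon b)$, take $\tau$ with $u(\tau)\ne0,\infty$,
and put $\mathcal N:=\big((\varepsilon b)^{1/4}\tau^{-1/4}B^{-1/2}\big)^{\sigma_3}$.
The following facts are classical \cite{JMU,FIKN}. For each $k\in\mathbb Z$,
the first equation of System~\eqref{UV} has unique solutions $Y_k$, $X_k$ on the
universal covering of $\mathbb C\setminus\{0\}$ such that
\begin{align}
Y_k&\underset{\mu\to\infty}{=}\big(\mI+\cO(\mu^{-1})\big)
\me^{-\mi(\tau\mu^2+\ha\ln\mu)\sigma_3},
&&\big|\arg\mu+\tfrac12\arg\tau-\tfrac{\pi k}2\big|<\tfrac\pi2,\label{Y}\\
X_k&\underset{\mu\to0}{=}\tfrac{\mi}{\sqrt2}\,\mathcal N(\sigma_1+\sigma_3)
\big(\mI+\cO(\mu)\big)\me^{-\mi\sqrt{\tau\varepsilon b}\,\sigma_3/\mu},
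&&\big|\arg\mu-\tfrac12\arg(\tau\varepsilon b)-\pi k\big|<\pi.\label{X}
\end{align}
They have determinant $1$ and are holomorphic in any parameters on which the
coefficients depend holomorphically. Their expansions may be differentiated
with respect to such parameters. The connection and Stokes matrices are
\[
G=(g_{ij}):=X_0^{-1}Y_0,\qquad S_k^\infty:=Y_k^{-1}Y_{k+1},\qquad
S_0^0:=X_0^{-1}X_1=\begin{pmatrix}1&s_0^0\\0&1\end{pmatrix},
\]
with $S_0^\infty$ lower and $S_1^\infty$ upper unitriangular. These are the
definitions of \cite{KV1}.

Since $\mathscr U(-\mu)=-\sigma_3\mathscr U(\mu)\sigma_3$, uniqueness gives
\begin{equation}\label{sym}
Y_k(\mu)=\mi\sigma_3Y_{k+2}(\mu\me^{\pi\mi})\me^{-\pi a\sigma_3},\qquad
X_0(\mu)=\sigma_3X_1(\mu\me^{\pi\mi})\sigma_1 .
\end{equation}
Hence
\begin{equation}\label{cyc}
G^{-1}S_0^0\sigma_1G=\mi S_0^\infty S_1^\infty\me^{-\pi a\sigma_3},\qquad
s_0^0g_{11}g_{22}+g_{21}g_{22}-g_{11}g_{12}=\mi\me^{-\pi a},
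\end{equation}
the second relation being the $(1,1)$ entry of the first. We shall need only
the three products
\[
\Pi:=(g_{11}g_{22},\ g_{11}g_{12},\ g_{21}g_{22}).
\]
They are unchanged by $G\mapsto G\Delta$. Here and below, $\Delta$ denotes a
diagonal matrix of determinant $1$.

\begin{lemma}\label{inj}
The triple $\Pi$ does not depend on $\tau$ or on the choice of $B^{1/2}$. Two
solutions of Equation~\eqref{dp3} with the same $\Pi$ coincide if
$g_{11}g_{22}\ne0$.
\end{lemma}

\begin{proof}
For $Z=X_k$ or $Y_k$, the traceless matrix
$C_Z:=Z^{-1}(\partial_\tau Z-\mathscr VZ)$ is independent of $\mu$ by
Proposition~\ref{lax}. It is diagonal, because $ZC_ZZ^{-1}$ has at most power
growth in a sector where each exponential dominates somewhere. As $S_0^0$ is
unitriangular, $C_{X_0}=C_{X_1}$. On the other hand, \eqref{sym} and
$\mathscr V(-\mu)=\sigma_3\mathscr V(\mu)\sigma_3$ give
$C_{X_0}=\sigma_1C_{X_1}\sigma_1$. Thus $C_{X_0}=0$ and $G'=GC_{Y_0}$, so $\Pi$
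is constant. Replacing $B^{1/2}$ by $cB^{1/2}$ replaces $G$ by $Gc^{\sigma_3}$.

Let $u$ and $\widetilde u$ have the same $\Pi$, with $g_{11}g_{22}\neq0$, and
fix $\tau$. Then $\widetilde G=G\Delta$, and by rescaling $\widetilde B^{1/2}$
we may assume $\widetilde G=G$. By \eqref{cyc}, the matrices $S_0^0$,
$S_0^\infty$, $S_1^\infty$ also agree. Therefore
$F:=\widetilde Y_kY_k^{-1}=\widetilde X_jX_j^{-1}$ is the same function for
$k=0,1,2$ and $j=0,1$. For $0\le\arg\mu\le\pi$ it is bounded at $0$ and tends
to $\mI$ at $\infty$. By \eqref{sym},
$F(\mu\me^{\pi\mi})=\sigma_3F(\mu)\sigma_3$, so $F$ is single-valued and
Liouville's theorem gives $F\equiv\mI$. Hence
$\widetilde{\mathscr U}=\mathscr U$, and the two solutions have the same Cauchy
data.
\end{proof}

\begin{remark}
With the normalisation \eqref{Y}, the matrix $G$ itself is constant only up to
a factor $\Delta$ (cf.\ \cite[Section~1]{KV3}). This has no effect on $\Pi$.
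\hfill$\blacksquare$
\end{remark}

\section{Summary of Results}\label{s3}
Let $\tau=|\tau|\me^{\pi\mi\varepsilon_1}$ and
$\varepsilon b=|b|\me^{\pi\mi\varepsilon_2}$, where
$\varepsilon_1,\varepsilon_2\in\{0,\pm1\}$. Put
\[
\varsigma:=(-1)^{\varepsilon_2},\qquad t:=|b|^{1/3}|\tau|^{2/3},\qquad
\vartheta:=3\sqrt3\,t,\qquad
G(\varepsilon_1,\varepsilon_2):=
X_0^{-1}Y_{2\varepsilon_1+\varepsilon_2}(\mi\sigma_1)^{\varepsilon_2}.
\]
Thus $G(0,0)=G$. By \eqref{sym}, up to diagonal factors on the right,
\[
X_0^{-1}Y_{2j}=(S_0^0\sigma_1)^jG,\qquad
X_0^{-1}Y_{2j+1}=(S_0^0\sigma_1)^jGS_0^\infty .
\]
Multiplying out shows that $G(\varepsilon_1,\varepsilon_2)$ is, up to a factor
$\Delta$, the matrix $(g_{ij}(\varepsilon_1,\varepsilon_2))$ listed case by
case in \cite[Section~3]{KV1}. In this section, $g_{ij}$ denote the entries of
$G(\varepsilon_1,\varepsilon_2)$.

\begin{theorem}\label{main}
Let $u$ be a solution of Equation~\eqref{dp3} with
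$g_{11}g_{22}\notin(-\infty,0]$. Define
\[
n:=\frac{\mi}{2\pi}\ln(g_{11}g_{22}),\qquad \kappa:=|\Re n|<\frac12,\qquad
\Lambda:=\me^{-\pi\mi/4}\,12^n(2+\sqrt3)^{\mi\varsigma a},
\]
\begin{equation}\label{ab}
\alpha:=\sqrt{\frac3{2\pi}}\,\me^{3\pi\mi n/2}\Lambda\,\Gamma(1-n)\,g_{21}g_{22},
\qquad
\beta:=\sqrt{\frac3{2\pi}}\,\me^{3\pi\mi n/2}\Lambda^{-1}\Gamma(1+n)\,g_{11}g_{12}.
\end{equation}
Then, as $\tau\to\infty\me^{\pi\mi\varepsilon_1}$,
\begin{align}
u&=\frac{\varepsilon t^2}{2\tau}\Big(1+\alpha\vartheta^{n-1/2}\me^{\mi\vartheta}
+\beta\vartheta^{-n-1/2}\me^{-\mi\vartheta}+\cO(\vartheta^{2\kappa-1})\Big),
\label{uas}\\
\mathcal H&=\frac{3t^2}{\tau}+\frac{2t}{\tau}
\Big(\varsigma\ha-2\sqrt3\,\mi n+\cO(\vartheta^{\kappa-1/2})\Big).\label{Has}
\end{align}
If, moreover, $g_{12}g_{21}\ne0$, then for every $\delta<(1-2\kappa)/6$,
\begin{equation}\label{cosh}
u=\frac{(-1)^{\varepsilon_1}\varepsilon\sqrt{|b|}}{3^{1/4}}
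\left(\sqrt{\frac\vartheta{12}}+\sqrt n\,\me^{3\pi\mi/4}
\cosh\big(\mi\vartheta+n\ln\vartheta+z+o(|\tau|^{-\delta})\big)\right),
\end{equation}
where, with the same value of $\sqrt n$,
\begin{equation}\label{z}
z:=\frac12\ln(2\pi)+\frac{\pi\mi}2-\frac{3\pi\mi}2n
+\mi\varsigma a\ln(2+\sqrt3)+n\ln12
-\ln\big(g_{11}g_{12}\sqrt n\,\Gamma(n)\big).
\end{equation}
\end{theorem}

\begin{remark}
Theorem~3.1 of \cite{KV1} consists of \eqref{cosh} and \eqref{Has} for
$\kappa<1/6$, with $n$ denoted by $\widetilde\nu+1$. Its printed form needs the
following corrections.
\begin{enumerate}
\item[(1)] The phase $z$ is printed with $g_{12}/g_{22}$ in place of
$g_{11}g_{12}$ and with $-\pi\mi/2$ in place of $+\pi\mi/2$. Neither correction
is new. The product $g_{11}g_{12}$ appears in \cite[Theorem~2.1]{KV2}, and the
sign in \eqref{z} agrees with \cite[Theorems~3.2 and~3.3]{KV1} and with the
numerically tested example in \cite{KV3}. Kitaev and Vartanian collect their
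corrections in the appendices of \cite{KV4}.
\item[(2)] For $\varepsilon b<0$, the letter $a$ in the printed formula for
$\mathcal H$ must be read as $-a$.
\end{enumerate}
The printed formula for $\mathcal H$ also displays a term of order $1/\tau$,
which is smaller than its error term. Data with $1/6\le\kappa<1/2$ were first
treated, in another form, in \cite{KV2}. \hfill$\blacksquare$
\end{remark}

\begin{remark}
If $g_{21}=0$ or $g_{12}=0$, then $n=0$, and by \eqref{cyc} and
Section~\ref{s5} the number $s_0^0-\mi\me^{-\pi\varsigma a}$ equals
$g_{11}g_{12}$ or $-g_{21}g_{22}$, respectively. Thus \eqref{uas} also contains
Theorems~3.2 and~3.3 of \cite{KV1}, with the error written additively.
\hfill$\blacksquare$
\end{remark}

\section{Calculation of the Monodromy Data as $\tau\to+\infty$}\label{s4}

\subsection{Rescaling}
A dot denotes $\md/\md\vartheta$. Define $y$, $x$, and $\Phi$ by
\begin{equation}\label{resc}
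u=\frac{\varepsilon t^2}{2\tau}\,\me^{y},\qquad
\mu=\frac{\sqrt{\tau\varepsilon b}}{\sqrt2\,t}\,x,\qquad\Psi=\mathcal N\Phi .
\end{equation}
Then $\varepsilon b\tau^2=\varsigma t^3$, $\tau\mu^2=\varsigma tx^2/2$,
$b\tau/(2u)=\varsigma t\me^{-y}$, and $\tau u'/(2u)=\sqrt3\,t\dot y+1/6$.
Equations \eqref{dp3} and \eqref{ham} become
\begin{gather}
\ddot y+\frac{\dot y}{\vartheta}=\frac{\me^{-2y}-\me^y}{3}
+\frac{\sqrt3\,\varsigma a}{\vartheta}\,\me^{-y},\label{ode}\\
\tau\mathcal H=t^2(3+\mathcal E)+2\varsigma\ha t\me^{-y}+\frac{t\dot y}{\sqrt3}
+\frac{\ha^2}2+\frac1{36},\qquad
\mathcal E:=3\dot y^2+\me^{-2y}+2\me^y-3.\label{HE}
\end{gather}
The first equation of System~\eqref{UV} becomes
\begin{equation}\label{lin}
\partial_x\Phi=-\mi t\begin{pmatrix}\varsigma(x-r/x)&\sqrt2\,(v-x^{-2})\\
\sqrt2\,(s-x^{-2})&-\varsigma(x-r/x)\end{pmatrix}\Phi,
\end{equation}
where
\begin{equation}\label{vrs}
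v:=\me^y,\qquad r:=\me^{-y}+\mi\varsigma\Big(\sqrt3\,\dot y+\frac1{6t}\Big),\qquad
s:=\frac1v\Big(r+\frac{\varsigma\ha}{t}\Big).
\end{equation}
For the rest of this section $\varepsilon_1=\varepsilon_2=0$, so that
$\varsigma=1$.

\subsection{A Holomorphic Family of Solutions}
We now regard $\alpha,\beta$ as free parameters and put $n:=\mi\alpha\beta/3$
and $\kappa:=|\Re n|$. For $K>0$ and $0<\kappa_0<1/2$, consider the star-shaped
domain
\[
\mathscr D:=\{(\ha,\alpha,\beta)\in\mathbb C^3:\
|\ha|,|\alpha|,|\beta|<K,\ \kappa<\kappa_0\}.
\]

\begin{subprop}\label{family}
On some half-line $\vartheta\ge\vartheta_0$, Equation~\eqref{ode} has a family
of solutions $y$, with $y$ and $\dot y$ holomorphic on $\mathscr D$, such that
\[
y=P_0+Q_0+\cO(\vartheta^{2\kappa-1}),\qquad
\dot y=\mi(P_0-Q_0)+\cO(\vartheta^{2\kappa-1}),\qquad
\mathcal E=\frac{12\alpha\beta}{\vartheta}+\cO(\vartheta^{\kappa-3/2}),
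\]
where $P_0:=\alpha\vartheta^{n-1/2}\me^{\mi\vartheta}$ and
$Q_0:=\beta\vartheta^{-n-1/2}\me^{-\mi\vartheta}$.
\end{subprop}

\begin{proof}
Fix $\kappa_1\in(\kappa_0,1/2)$ and an integer $L$ with $L(1/2-\kappa_1)\ge3$.
Treat $h:=1/\vartheta$ as a variable, with $\dot h=-h^2$. Give $P,Q$ weight $1$
and $h$ weight $2$. Write $\cO_m$ for a function of $(P,Q,h)$, holomorphic near
the origin and in $a$, whose Taylor series has no terms of weight less than $m$.

In the variables $y=P+Q$, $\dot y=\mi(P-Q)$, Equation~\eqref{ode} reads
$\dot P=\mi P+\cO_2$, $\dot Q=-\mi Q+\cO_2$. Add to $P$ a monomial $cP^jQ^kh^l$
of weight at least $2$. This changes the coefficient of that monomial in
$\dot P$ by $\mi c(j-k-1)$, and otherwise changes only terms of higher weight.
The same holds for $Q$, with $j-k+1$. Finitely many such steps (the
Poincar\'e--Dulac procedure \cite{A}) give a polynomial substitution
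\begin{equation}\label{subst}
y=P+Q+y_2+\cO_3,\qquad\dot y=\mi(P-Q)+\cO_2,
\end{equation}
with $y_2$ of weight $2$ and coefficients polynomial in $a$, after which
\begin{equation}\label{nf}
\dot P=P(\mi+\Omega_+)+\cO_L,\qquad\dot Q=Q(-\mi+\Omega_-)+\cO_L.
\end{equation}
Here $\Omega_\pm$ are polynomials in $PQ$ and $h$ without constant terms. To
find their linear parts, insert \eqref{subst} into Equation~\eqref{ode},
written as
\[
\ddot y+h\dot y+y=\tfrac12y^2-\tfrac12y^3+\sqrt3\,ah(1-y)+\cO_4 .
\]
The terms of weight $2$ give $y_2=PQ-\frac16(P^2+Q^2)+\sqrt3\,ah$. The terms of
weight $3$ with $j-k=\pm1$ give
$\pm\mi(2\Omega_\pm+h)=(1-\frac16-\frac32)PQ+\cO_4$, the contributions of $a$
cancelling. Thus
\[
\Omega_\pm=-\tfrac12h\pm\tfrac\mi3PQ+\cO_4 .
\]

Now vary the constants: put
$P=\widetilde\alpha\vartheta^{\widetilde n-1/2}\me^{\mi\vartheta}$ and
$Q=\widetilde\beta\vartheta^{-\widetilde n-1/2}\me^{-\mi\vartheta}$, where
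$\widetilde n:=\mi\widetilde\alpha\widetilde\beta/3$. For bounded
$\ha,\widetilde\alpha,\widetilde\beta$ with $|\Re\widetilde n|<\kappa_1$ we have
$PQ=\cO(\vartheta^{-1})$ and $\cO_L=\cO(\vartheta^{-3})$. Hence \eqref{nf}
becomes
\[
\dot{\widetilde\alpha}+\widetilde\alpha\,\dot{\widetilde n}\ln\vartheta=F_+,\qquad
\dot{\widetilde\beta}-\widetilde\beta\,\dot{\widetilde n}\ln\vartheta=F_-,
\]
where $F_\pm$ are holomorphic in $(\ha,\widetilde\alpha,\widetilde\beta)$ and
uniformly $\cO(\vartheta^{-2})$. These equations give
$\dot{\widetilde n}=\frac\mi3(\widetilde\beta F_++\widetilde\alpha F_-)$. So
$(\widetilde\alpha,\widetilde\beta)$ solves a system whose right-hand side is
$\cO(\vartheta^{-2}\ln\vartheta)$. By Cauchy's inequalities, its Lipschitz
constant near $\overline{\mathscr D}$ obeys the same integrable bound. Picard
iteration from $\vartheta=\infty$ therefore converges, uniformly on $\mathscr D$
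for $\vartheta\ge\vartheta_0$, to a solution
\[
(\widetilde\alpha,\widetilde\beta)=(\alpha,\beta)+\cO(\vartheta^{-1}\ln\vartheta)
\]
which is holomorphic on $\mathscr D$. With \eqref{subst}, this proves the
formulae for $y$ and $\dot y$.

Finally, $\mathcal E=12PQ+\cO_3$, and
$\dot{\mathcal E}=6h\dot y(\sqrt3\,a\me^{-y}-\dot y)$ vanishes at $h=0$.
Therefore $\mathcal E|_{h=0}$ contains no monomial $P^jQ^k$ with $j\ne k$ and
$j+k<L$: by \eqref{nf}, one of least weight would survive differentiation. Thus
$\mathcal E=12PQ+\cO((PQ)^2)+h\cO_1+\cO_L$, which gives the last formula.
\end{proof}

\subsection{A Scattering Problem on the Line}
Consider, for $\zeta\in\mathbb R$, a system with $C^1$ coefficients,
\begin{equation}\label{LZ}
\partial_\zeta\psi=\begin{pmatrix}-\mi\zeta/2+w&p\\ q&\mi\zeta/2-w\end{pmatrix}\psi,
\qquad
|p|,\ |q|,\ |\zeta\partial_\zeta p|,\ |\zeta\partial_\zeta q|,\ |\zeta w|\le\frac18 .
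\end{equation}
For $|\zeta|\ge1$ put
\[
\Theta(\zeta):=-\frac{\mi\zeta^2}4+\int_{\sgn\zeta}^\zeta
\Big(w(\eta)+\frac{\mi p(\eta)q(\eta)}{\eta}\Big)\md\eta .
\]
The integrand is at most $1/(4|\eta|)$ in modulus. Hence
$|\me^{\pm2\Theta}|\le|\zeta|^{1/2}$, and
\begin{equation}\label{neg}
\me^{-\Theta\sigma_3}\big(\mI+\cO(\zeta^{-1})\big)\me^{\Theta\sigma_3}\to\mI,
\qquad\zeta\to\pm\infty .
\end{equation}

\begin{sublemma}\label{scat}
For every matrix solution of \eqref{LZ}, the limits
$\psi^\pm:=\lim_{\zeta\to\pm\infty}\me^{-\Theta\sigma_3}\psi$ exist, and
$\psi^-=\mathcal S\psi^+$ with $\mathcal S$ independent of $\psi$. Suppose
that, along a sequence of such systems, $(w,p,q)$ tends to a constant
$(0,p_0,q_0)$ in $C^1$ on compact sets. Then, with $m:=\mi p_0q_0$,
\begin{equation}\label{S}
\mathcal S\to\begin{pmatrix}\me^{-\pi\mi m}&
-\dfrac{\sqrt{2\pi}\,\me^{\pi\mi/4-\pi\mi m/2}}{\Gamma(1+m)}\,p_0\\[3mm]
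-\dfrac{\sqrt{2\pi}\,\me^{-\pi\mi/4-\pi\mi m/2}}{\Gamma(1-m)}\,q_0&
\me^{-\pi\mi m}\end{pmatrix}.
\end{equation}
\end{sublemma}

\begin{proof}
For $|\zeta|\ge1$ write $\psi=(\mI+W)\me^{\Theta\sigma_3}\chi$, where
$W:=\frac1{\mi\zeta}\left(\begin{smallmatrix}0&p\\-q&0\end{smallmatrix}\right)$.
Then
\[
\partial_\zeta\chi=\me^{-\Theta\sigma_3}(\mI+W)^{-1}
\Big(w[\sigma_3,W]-\partial_\zeta W-\frac{\mi pq}{\zeta}W\sigma_3\Big)
\me^{\Theta\sigma_3}\chi .
\]
The coefficient is bounded by $C|\zeta|^{-3/2}$ with an absolute constant $C$.
So the Volterra series for $\chi$ converge up to $\zeta=\pm\infty$ and give
invertible transfer matrices, and $\psi^\pm=\chi(\pm\infty)$ by \eqref{neg}.
Along the sequence, these series converge by dominated convergence. The
transfer matrix of \eqref{LZ} over $[-1,1]$ and the matrices $W(\pm1)$ converge
as well. Hence $\mathcal S$ tends to the matrix $\mathcal S$ of the system with
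$(w,p,q)=(0,p_0,q_0)$.

That system is solved by parabolic cylinder functions. By
\cite[Chapter~XVI]{WW}, they satisfy $D_\nu'+\frac Z2D_\nu=\nu D_{\nu-1}$ and
$D_\nu'-\frac Z2D_\nu=-D_{\nu+1}$, and as $Z\to\infty$ with $\arg Z=\pm3\pi/4$,
\[
D_\nu(Z)=Z^\nu\me^{-Z^2/4}\big(1+\cO(Z^{-2})\big)
-\frac{\sqrt{2\pi}\,\me^{\pm\pi\mi\nu}}{\Gamma(-\nu)}\,
Z^{-\nu-1}\me^{Z^2/4}\big(1+\cO(Z^{-2})\big).
\]
For $\arg Z=\pm\pi/4$ the second term is absent. The recurrences show that
\[
\psi=\me^{-\pi\mi m/4}\begin{pmatrix}
D_m(\me^{\pi\mi/4}\zeta)&-\me^{\pi\mi/4}p_0D_{-m-1}(\me^{-\pi\mi/4}\zeta)\\
-\me^{-\pi\mi/4}q_0D_{m-1}(\me^{\pi\mi/4}\zeta)&D_{-m}(\me^{-\pi\mi/4}\zeta)
\end{pmatrix}
\]
is a solution. The expansions show that $\psi^+=\mI$ and that $\psi^-$ is the
matrix in \eqref{S}.
\end{proof}

\subsection{The Connection Matrix}
\begin{subprop}\label{conn}
For the solutions of Proposition~\ref{family}, with $\Lambda$ as in
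Theorem~\ref{main},
\begin{equation}\label{Pi}
g_{11}g_{22}=\me^{-2\pi\mi n},\quad\
g_{11}g_{12}=\sqrt{\frac{2\pi}3}\,\frac{\me^{-3\pi\mi n/2}\Lambda\beta}{\Gamma(1+n)},
\quad\
g_{21}g_{22}=\sqrt{\frac{2\pi}3}\,\frac{\me^{-3\pi\mi n/2}\alpha}{\Lambda\,\Gamma(1-n)}.
\end{equation}
\end{subprop}

\begin{proof}
Evaluating $\Pi$ at $\vartheta=\vartheta_0$ with $B=1$ shows that it is
holomorphic on $\mathscr D$. By the identity theorem, we may therefore assume
that $\ha,\alpha,\beta$ are real and small. Then $n$ is purely imaginary. Since
$\Pi$ is constant, we may let $\vartheta\to\infty$ along a sequence on which
$\vartheta^n\me^{\mi\vartheta}=1$.

\emph{Step 1: the coefficients.} Put
\[
\rho:=r-1,\qquad\gamma:=v-s,\qquad d:=\ha-t(v-1)(s-1),
\]
so that $v+s-2=\rho+d/t$ by \eqref{vrs}. Let $\approx$ denote equality up to
$\cO(t^{-1/2})$. Proposition~\ref{family} gives
$\sqrt\vartheta\,y\approx\alpha+\beta$ and
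$\sqrt\vartheta\,\dot y\approx\mi(\alpha-\beta)$. With
$\alpha_1:=(\sqrt3+1)\alpha$ and $\beta_1:=(\sqrt3-1)\beta$, it follows that
\begin{gather}
\sqrt\vartheta\,\rho\approx\beta_1-\alpha_1,\qquad
\sqrt\vartheta\,\gamma\approx\sqrt3\,(\alpha_1+\beta_1),\label{c1}\\
t(\gamma^2-3\rho^2)\approx-8\sqrt3\,\mi n,\qquad
d\approx\ha+\tfrac14t(\gamma^2-\rho^2)\approx\ha+\tfrac12t\rho^2-2\sqrt3\,\mi n.
\label{c2}
\end{gather}

\emph{Step 2: reduction to Lemma~\ref{scat}.} For $v=r=s=1$, the matrix in
\eqref{lin} is $(1-x^{-2})(x\sigma_3+\sqrt2\sigma_1)$. For $x>0$ put
\[
R:=\sqrt{x^2+2},\qquad\ell:=(1-x^{-2})R,\qquad
T:=\exp\Big(-\frac{\mi\sigma_2}2\arctan\frac{\sqrt2}{x}\Big).
\]
Then
\[
T^{-1}\sigma_3T=\frac{x\sigma_3-\sqrt2\sigma_1}{R},\qquad
T^{-1}\sigma_1T=\frac{\sqrt2\sigma_3+x\sigma_1}{R},\qquad
T^{-1}\partial_xT=\frac{\mi\sigma_2}{\sqrt2R^2},
\]
so $T$ conjugates that matrix to $\ell\sigma_3$. Next put
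\[
\xi(x):=\sgn(x-1)\sqrt{2R^3/x-6\sqrt3},\qquad\zeta:=\sqrt t\,\xi(x).
\]
We have $\xi\xi'=2\ell$ and $\xi'(1)=2\cdot3^{1/4}$, so $\xi$ is an increasing
analytic diffeomorphism of $(0,\infty)$ onto $\mathbb R$. The function
$\psi:=T^{-1}\Phi$ satisfies the equation in \eqref{LZ}, exactly, with
\begin{equation}\label{pq}
w=-\frac{\mi d}{\sqrt t\,\xi'R},\qquad
p,\,q=-\frac{\mi}{\sqrt{2t}\,\xi'}
\left(\frac{t\rho R}{x}+\frac{xd}{R}\pm\Big(t\gamma-\frac{\mi}{R^2}\Big)\right),
\end{equation}
the upper sign referring to $p$.

Thus $p$, $q$, and $\zeta w$ are linear combinations of the five functions
\[
\frac{R}{x\xi'},\qquad\frac{x}{R\xi'},\qquad\frac1{\xi'},\qquad
\frac1{R^2\xi'},\qquad\frac{\xi}{R\xi'},
\]
with coefficients of size $\cO(|\ha|+|\alpha|+|\beta|)+o(1)$. These functions do
not depend on $t$. They are holomorphic in $x^{1/2}$ at $0$ and in $1/x$ at
$\infty$, and $\xi/(x\xi')$ is bounded. So they and their images under
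$\zeta\partial_\zeta=(\xi/\xi')\partial_x$ are bounded, and the inequalities in
\eqref{LZ} hold for small parameters and large $t$. For bounded $\zeta$ we have
$x\to1$. By \eqref{c1}, Lemma~\ref{scat} applies with
\begin{equation}\label{p0}
p_0=-\frac{\mi\beta_1}{\sqrt6},\qquad q_0=\frac{\mi\alpha_1}{\sqrt6},\qquad m=n .
\end{equation}

\emph{Step 3: the two ends.} Fix $t$, and let $\psi_Y:=(\mathcal NT)^{-1}Y_0$
and $\psi_X:=(\mathcal NT)^{-1}X_0$. As $\zeta\to+\infty$, \eqref{Y} shows that
$\psi_Y$ is $\mI+\cO(\zeta^{-1})$ times a diagonal matrix of determinant $1$.
By \eqref{neg}, $\psi_Y^+$ is a matrix $\Delta$, whose value is not needed. As
$\zeta\to-\infty$, we have $x=\cO(\zeta^{-2})$ and
$\zeta^2/4=\sqrt2\,t/x-\vartheta/2+\cO(x)$. Since
$\sigma_1+\sigma_3=\sqrt2\,T(0)\sigma_3$, \eqref{X} and \eqref{neg} give
\[
\psi_X^-=\mi\sigma_3\me^{-(J+\mi\vartheta/2)\sigma_3},\qquad
J:=\int_{-1}^{-\infty}\Big(w+\frac{\mi pq}{\zeta}\Big)\md\zeta
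=\int_{x_1}^0\Big(-\frac{\mi d}{R}+\frac{\mi(\xi')^2pq}{2\ell}\Big)\md x,
\]
where $x_1$ corresponds to $\zeta=-1$. Now
$\psi_X^-G=\psi_Y^-=\mathcal S\Delta$, and therefore
\begin{equation}\label{PiS}
\Pi=\big(\mathcal S_{11}\mathcal S_{22},\
-\me^{2J+\mi\vartheta}\mathcal S_{11}\mathcal S_{12},\
-\me^{-2J-\mi\vartheta}\mathcal S_{21}\mathcal S_{22}\big).
\end{equation}

\emph{Step 4: the integral $J$.} Since $R^2/x^2=3-2(1-x^{-2})$, formulae
\eqref{pq} and \eqref{c2} give, uniformly in $x$,
\[
(\xi')^2pq\approx\tfrac12t\big(\gamma^2-\rho^2R^2/x^2\big)
\approx t\rho^2(1-x^{-2})-4\sqrt3\,\mi n .
\]
By \eqref{c2}, the terms in $J$ containing $t\rho^2$ cancel. Also
$1-x_1\sim\sqrt3/(2\sqrt\vartheta)$, so that
$\int_0^{x_1}\md x/|\ell|=\cO(\ln t)$. Hence, up to $o(1)$,
\begin{align*}
J=\int_{x_1}^0\Big(\frac{2\sqrt3\,n}{x^2-1}-\mi\ha\Big)\frac{\md x}{R}
&=\left[n\ln\frac{2(1-x^2)}{(R+\sqrt3\,x)^2}-\mi\ha\ln(x+R)\right]_{x_1}^0\\
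&=\frac n2\ln(12\vartheta)+\frac{\mi\ha}2\ln(2+\sqrt3).
\end{align*}
Along our sequence, then,
$\me^{2J+\mi\vartheta}\to12^n(2+\sqrt3)^{\mi a}(\sqrt3+1)/\sqrt2$. Inserting
this limit, \eqref{S}, and \eqref{p0} into \eqref{PiS} gives \eqref{Pi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $\varepsilon_1=\varepsilon_2=0$]
Given $u$, define $n,\alpha,\beta$ as in the theorem. From
$g_{12}g_{21}=\me^{-2\pi\mi n}-1$ and
$\Gamma(1+n)\Gamma(1-n)=\pi n/\sin\pi n$ we get $\alpha\beta=-3\mi n$. So
$(\ha,\alpha,\beta)$ lies in a domain $\mathscr D$, and the two meanings of $n$
agree. By \eqref{ab} and \eqref{Pi}, the corresponding solution of
Proposition~\ref{family} has the same $\Pi$ as $u$. By Lemma~\ref{inj}, it is
$u$. Substituting Proposition~\ref{family} into \eqref{resc} and \eqref{HE}
gives \eqref{uas} and \eqref{Has}.

It remains to deduce \eqref{cosh} from \eqref{uas}; this argument applies to
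all $\varepsilon_1,\varepsilon_2$. If $g_{12}g_{21}\ne0$, then $n\ne0$, and
\eqref{z} says that $\beta=\sqrt{3n}\,\me^{3\pi\mi/4-z}$. Hence
$\alpha=\sqrt{3n}\,\me^{3\pi\mi/4+z}$. Put
$\phi:=\mi\vartheta+n\ln\vartheta+z$. Then \eqref{uas} is \eqref{cosh} with
$\cosh(\cdots)$ replaced by $\cosh\phi+\eta$, where
$\eta=\cO(\vartheta^{2\kappa-1/2})$. Since $\cosh$ is even, we may change the
sign of $\phi$ so that $\me^{-\phi}=\cO(\vartheta^{-\kappa})$. The equation
$\cosh(\phi+\ln\lambda)=\cosh\phi+\eta$ is the monic quadratic
\[
(\lambda-1)(\lambda-\me^{-2\phi})-2\eta\me^{-\phi}\lambda=0 .
\]
Its left-hand side is $\cO(\vartheta^{\kappa-1/2})$ at $\lambda=1$, so one root
is $1+\cO(\vartheta^{\kappa/2-1/4})=1+\cO(|\tau|^{-(1-2\kappa)/6})$.
\end{proof}

\section{Transformations}\label{s5}
Let $\varepsilon_1,\varepsilon_2$ be arbitrary, and define $y$ by \eqref{resc}.
By \eqref{ode}, the function $u_*:=t^2\me^y/(2|\tau|)$ of $|\tau|$ solves
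Equation~\eqref{dp3} on the positive semi-axis, with $(a,b,\varepsilon)$
replaced by $(\varsigma a,|b|,1)$. An asterisk marks the objects attached to
$u_*$.

\begin{proposition}\label{trans}
$G(\varepsilon_1,\varepsilon_2)=G_*\Delta$.
\end{proposition}

\begin{proof}
Put $k:=2\varepsilon_1+\varepsilon_2$. By \eqref{resc}, the solution
$\mathcal N^{-1}X_j$ of \eqref{lin} is normalised by
$\frac{\mi}{\sqrt2}(\sigma_1+\sigma_3)\me^{-\mi\sqrt2\,t\sigma_3/x}$ in
$|\arg x-\pi j|<\pi$, whatever $\varepsilon_1,\varepsilon_2$ are. The sector of
$Y_k$ is $|\arg x|<\pi/2$. Up to scalar factors, the first and second columns
of $\mathcal N^{-1}Y_k$ are the solutions which decay exponentially as
$x\to\infty$ along $\arg x=-\varsigma\pi/4$ and $\arg x=\varsigma\pi/4$,
respectively.

If $\varsigma=1$, the systems \eqref{lin} for $u$ and $u_*$ are identical, and
the claim follows. If $\varsigma=-1$, substitute
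\[
\Phi=\begin{pmatrix}1&0\\ \sqrt2\,x/v&1\end{pmatrix}\Phi_* .
\]
The result is \eqref{lin} with $\varsigma=1$, the same $v$, $r_*=2/v-r$, and
$vs_*=r_*+(-a-\mi/2)/t$. By \eqref{vrs}, this is the system for $u_*$. The
substitution equals $\mI$ at $x=0$, so it preserves the normalisation there. It
is polynomial, so it preserves exponential decay. Thus the two columns at
infinity are interchanged and rescaled, and the factor
$(\mi\sigma_1)^{\varepsilon_2}$ restores their order.
\end{proof}

By Proposition~\ref{trans} and Section~\ref{s4} applied to $u_*$, the function
$y$ is the solution of Proposition~\ref{family} with $a$ replaced by
$\varsigma a$ and with $\alpha,\beta$ given by \eqref{ab}. Formulae
\eqref{resc} and \eqref{HE} now give \eqref{uas} and \eqref{Has}, and hence
\eqref{cosh}. This completes the proof of Theorem~\ref{main}.

\end{document}
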